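\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator\exc{exc}
\DeclareMathOperator\conv{conv}
\newcommand\SetOf[2]{\bigl\{#1\,\bigm|\,#2\bigr\}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\title[Quotients of Neighbourly Polytopes]{Simplicial Polytopes with $d+6$ Vertices are\\ Quotients of Neighbourly Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
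\subjclass[2020]{52B35 (52B05, 52C40)}

\begin{document}

\begin{abstract}
  We show that every simplicial $d$-polytope with at most $d+6$ vertices is a quotient of a simplicial neighbourly polytope of odd dimension.
  More generally, for $r\geq 5$, one with $d+1+r$ vertices is a quotient of a $k$-neighbourly polytope of dimension $2k+r-4$, for some $k$.
  The proof perturbs a Gale diagram on two separate scales.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A polytope $Q$ is \emph{$k$-neighbourly} if any $k$ of its vertices form the vertex set of a proper face, and it is \emph{neighbourly} if this holds for $k=\lfloor \dim Q/2\rfloor$.
Simplicial neighbourly polytopes maximise all face numbers, and one might expect such an extremal property to restrict their local structure.
The local structure at a face $F$ is recorded by the \emph{quotient} $Q/F$, an iterated vertex figure whose faces correspond to the faces of $Q$ containing~$F$.
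Perles asked whether there is in fact no restriction, i.e., whether for every simplicial polytope $P$ we can achieve a combinatorial equivalence
\begin{equation}\label{eq:perles}
  P \ \cong \ Q/F \quad \text{with $Q$ simplicial and neighbourly} \enspace .
\end{equation}
The question appears among the challenges in Ziegler's survey \cite{Ziegler:progress}.
In its strong form it also requires that $Q$ has even dimension.
The purpose of this article is to establish \eqref{eq:perles} for all simplicial $d$-polytopes with at most $d+6$ vertices.
Our polytopes $Q$ have odd dimension, so we do not address the strong form.
Neither do we settle the question for an arbitrary number of vertices; there we obtain a bound on how far $Q$ needs to be from neighbourly.

The closest earlier result is due to Kortenkamp \cite{Kortenkamp}, who answered the strong form for polytopes with at most $d+4$ vertices.
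His theorem is the key step in the universality theorem for neighbourly polytopes of Adiprasito and Padrol \cite{AdiprasitoPadrol}, who record the problem as open for more vertices.
We are not aware of any published result which goes beyond $d+4$, in either parity.

Like Kortenkamp we work with Gale diagrams.
There neighbourliness means that every linear hyperplane splits the vectors almost evenly; see Sturmfels \cite{Sturmfels}.
Thus the task is to add vectors to a given configuration until it becomes balanced.
The difficulty is that each new vector spans further hyperplanes, and these need to be balanced, too.
Two of our building blocks are classical.
Pairs of antipodal vectors define the Lawrence construction \cite[\S6.6]{Ziegler:lectures}, and nearly antipodal pairs drive Padrol's Gale sewing \cite{Padrol}.
Evenly distributed vectors go back to Gale \cite{Gale}, and alternating signs along a moment curve is the standard way to produce them.
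Our contribution is to tune the second building block so that it cancels the worst imbalance left by the first.

In Section~\ref{sec:gale} we measure imbalance by a single number, the \emph{excess}, and translate the problem into an estimate for it.
Section~\ref{sec:pairs} doubles a given configuration of rank~$r$ and lowers the excess to at most $2r-4$.
The main point there is Proposition~\ref{prop:separation}: a projection to the plane separates the directions which can attain this bound from their negatives.
In Section~\ref{sec:curves} we construct an almost planar configuration which contributes $-1$ in all these directions.
Its contribution is large only near a flag of subspaces, where the doubled configuration has room to spare.
The two are combined in Section~\ref{sec:quotients}, which yields our main results, Theorem~\ref{thm:quotient} and its Corollary~\ref{cor:d+6}.
We close with some open questions in Section~\ref{sec:remarks}.

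\section{Gale diagrams and their excess}\label{sec:gale}
\noindent
It is convenient to view the vectors of a Gale diagram as linear forms.
So a \emph{configuration of rank $r$} is a finite list of linear forms on $\RR^r$ which spans the dual space.
It is \emph{uniform} if any $r$ of its members are linearly independent.
We write $\Sph^{r-1}$ for the unit sphere in $\RR^r$.
The following is the part of Gale duality that we need; see \cite[\S5.4]{Gruenbaum} or \cite[Lecture~6]{Ziegler:lectures}.

\begin{theorem}[Gale duality]\label{thm:gale}
  Let $W$ be a uniform configuration of $m$ forms of rank $r\geq1$ such that at each $u\neq 0$ at least two of them are negative.
  Then there is a simplicial polytope of dimension $m-r-1$ whose vertices are labelled by $W$, and in which $G\subsetneq W$ is the vertex set of a face if and only if $0\in\conv(W\setminus G)$.
  Up to combinatorial equivalence, every simplicial polytope other than a simplex arises in this way.
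\end{theorem}

We call $W$ a \emph{Gale diagram} of that polytope.
Both the hypothesis and the face lattice depend only on the oriented matroid of $W$, which does not change under small perturbations.

For a real number $t$ we set $[t]=1$ if $t\geq0$ and $[t]=-1$ otherwise.

\begin{definition}
  For a finite list $W$ of linear forms and $u\in\RR^r$ let
  \[
    \sigma_W(u) \ = \ \sum_{w\in W}[w(u)] \enspace .
  \]
  The \emph{excess} of $W$ is $\exc(W)=\max_{u\neq0}\sigma_W(u)$.
\end{definition}

Since zero counts as positive, the function $t\mapsto[t]$ is upper semicontinuous.
Hence, if $W_\nu\to W$ and $u_\nu\to u$, then $\sigma_{W_\nu}(u_\nu)\leq\sigma_W(u)$ for all large $\nu$.
As the sphere is compact, a sufficiently small perturbation of $W$ does not increase the excess.
In particular, we may build degenerate configurations and make them uniform at the very end.

\begin{proposition}\label{prop:translation}
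  Let $V$ be a uniform Gale diagram of rank $r$ of a simplicial polytope~$P$.
  Let $W$ be a uniform configuration of $m$ forms of rank $r$ which contains a sublist $V'$ with the same oriented matroid as $V$.
  Suppose that $\exc(W)\leq M$, and that $k=(m-M)/2-1$ is a positive integer.
  Then $P$ is a quotient of a simplicial $k$-neighbourly polytope with $m$ vertices and of dimension $2k+M-r+1$.
\end{proposition}

\begin{proof}
  The hypothesis of Theorem~\ref{thm:gale} holds for $V'$ and thus for $W$.
  So $W$ is a Gale diagram of a simplicial polytope $Q$ of dimension $m-r-1=2k+M-r+1$.

  At each $u\neq0$ the number of negative forms in $W$ equals $(m-\sigma_W(u))/2$, which is at least $k+1$.
  If $0\notin\conv(W\setminus G)$, then all forms in $W\setminus G$ are positive at some $u\neq 0$, and this forces $|G|\geq k+1$.
  Therefore $Q$ is $k$-neighbourly.

  As $0\in\conv(V')$, the set $F=W\setminus V'$ is a face of $Q$.
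  For $G\subsetneq V'$ the union $F\cup G$ is a face of $Q$ if and only if $0\in\conv(V'\setminus G)$, i.e., if and only if $G$ is a face of~$P$.
  This says that $Q/F\cong P$.
\end{proof}

In particular, excess $r-1$ yields a neighbourly polytope of even dimension, and excess $r$ yields one of odd dimension.

\begin{example}\label{exmp:lawrence}
  Let $V$ be uniform of rank $r$, and let $W=V\cup-V$.
  A pair $\pm v$ contributes $2$ to $\sigma_W(u)$ if $v(u)=0$, and it contributes nothing otherwise.
  Hence $\exc(W)=2r-2$.
  For $r=5$ this is $8$, whereas we need to reach $5$.
\end{example}

\section{Nearly antipodal pairs}\label{sec:pairs}
\noindent
From now on we fix $r\geq5$ and a uniform configuration $V=(v_1,\dots,v_n)$ of rank~$r$.
We pick further linear forms $c_1,\dots,c_r,e,f$ and abbreviate
\[
  h \ = \ c_3 \qquad\text{and}\qquad \pi \ = \ (c_1,c_2)\colon\RR^r\to\RR^2 \enspace .
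\]
A line through the origin is \emph{special} if it is the common kernel of $r-1$ of the forms $v_1,\dots,v_n,h,f$.
We require the following.
\begin{enumerate}
\item[(G1)] The list $L=(v_1,\dots,v_n,c_1,\dots,c_r,e,f)$ is uniform.
\item[(G2)] The map $\pi$ sends distinct special lines to distinct lines.
\end{enumerate}
Such a choice exists.
Indeed, once all forms except for $c_1$ and $c_2$ are placed in general position, the two conditions ask that finitely many nonzero polynomials in $(c_1,c_2)$ do not vanish.
By (G1) and compactness there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
  \#\SetOf{w\in L}{|w(u)|<\kappa} \ \leq \ r-1 \quad\text{for all } u\in\Sph^{r-1} \enspace .
\end{equation}
The \emph{depth} $j(u)$ of a vector $u\neq0$ is the largest integer $j$ with $0\leq 2j\leq r$ such that $c_1,\dots,c_{2j}$ vanish at $u$.
Since $c_1,\dots,c_r$ is a basis, we have $2j(u)\leq r-1$.

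\subsection{The limit function}
\noindent
Our construction depends on two positive parameters, $\eta$ and $\delta$.
We will fix $\eta$ first and then let $\delta$ tend to zero.
Set
\[
  g_i \ = \ h+i\eta^2e \quad\text{for } 1\leq i\leq n \qquad\text{and}\qquad h_\pm \ = \ -h\pm\eta f \enspace ,
\]
and let $U_\delta$ be the list of the $2n+2$ forms
\[
  v_i+\delta g_i \,,\ -v_i+\delta g_i \quad (1\leq i\leq n) \,, \qquad h_+ \,,\ h_- \enspace .
\]
For $u\neq0$ let $b(u)\in\{0,1,2\}$ be the number of forms among $h_+$ and $h_-$ which are nonnegative at $u$.
Further, we define
\[
  I(u) \ = \ \SetOf{i}{v_i(u)=0 \text{ and } g_i(u)\geq0} \qquad\text{and}\qquad s(u) \ = \ 2|I(u)|+2b(u)-2 \enspace .
\]
The function $s$ takes even values, and it depends on $\eta$ but not on $\delta$.
It is upper semicontinuous, since $I(u')\subseteq I(u)$ and $b(u')\leq b(u)$ for all $u'$ near $u$.

\begin{lemma}\label{lem:limit}
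  Fix $\eta$, and let $u_\nu\to u\neq0$ and $\delta_\nu\to0$.
  Then $\sigma_{U_{\delta_\nu}}(u_\nu)\leq s(u)$ for all large~$\nu$.
\end{lemma}

\begin{proof}
  The $i$th pair contributes $2$ if $|v_i(u_\nu)|\leq\delta_\nu g_i(u_\nu)$, and at most $0$ otherwise.
  For $i\notin I(u)$ we have $v_i(u)\neq0$ or $g_i(u)<0$, and so that inequality fails for large $\nu$.
  By semicontinuity $h_+$ and $h_-$ eventually contribute at most $[h_+(u)]+[h_-(u)]=2b(u)-2$.
\end{proof}

The next lemma says that $h_+$ and $h_-$ can add to the contribution of the pairs only near the kernels of $h$ and $f$.
Let $C$ be an upper bound for $n|e|$ and $|f|$ on the unit sphere.
In the sequel we always assume that $\eta\leq1$ and $C\eta<\kappa$.

\begin{lemma}\label{lem:small}
  Let $u\in\Sph^{r-1}$ with $I(u)\neq\emptyset$.
  \begin{enumerate}
  \item If $b(u)\geq1$, then $|h(u)|\leq C\eta$.
  \item If $b(u)=2$, then $|f(u)|\leq C\eta$ and $e(u)\geq0$.
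  \end{enumerate}
\end{lemma}

\begin{proof}
  Pick $i\in I(u)$.
  From $g_i(u)\geq0$ we get $-h(u)\leq i\eta^2e(u)\leq C\eta^2$.
  If $b(u)\geq1$, then $h(u)\leq\eta|f(u)|\leq C\eta$, and the first claim follows.
  If $b(u)=2$, then
  \[
    0 \ \leq \ \eta|f(u)| \ \leq \ -h(u) \ \leq \ i\eta^2e(u) \ \leq \ C\eta^2 \enspace ,
  \]
  and this gives the second one.
\end{proof}

\begin{proposition}\label{prop:bound}
  For every $u\neq0$ we have $s(u)\leq2r-4$.
  If $u$ has depth $j\geq1$, then $s(u)\leq2r-6-2j$.
\end{proposition}

\begin{proof}
  We may assume that $u$ is a unit vector, and we write $I=I(u)$, $b=b(u)$ and $j=j(u)$.

  First let $j\leq1$.
  If $I$ is empty, then $s(u)\leq2\leq2r-8$; here we use $r\geq5$.
  Otherwise, consider the forms $v_i$ for $i\in I$, the first $b$ entries of the pair $(h,f)$, and $c_1,\dots,c_{2j}$.
  These are distinct members of $L$, and by Lemma~\ref{lem:small} their absolute values at $u$ are below $\kappa$.
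  Now \eqref{eq:kappa} gives $|I|+b+2j\leq r-1$, whence $s(u)\leq2r-4-4j$.
  This is the claim for $j=0$ and $j=1$.

  Now let $j\geq2$, so that $h(u)=c_3(u)=0$.
  Then $b=1$ if $f(u)\neq0$, and $b=2$ if $f(u)=0$.
  Counting the members of $L$ which vanish at $u$ yields $|I|+(b-1)+2j\leq r-1$.
  We conclude that $s(u)\leq2r-2-4j\leq2r-6-2j$.
\end{proof}

\subsection{Critical directions}
\noindent
Compared with Example~\ref{exmp:lawrence} we have gained two units.
To gain the third one we need to know where the bound is attained.

\begin{definition}
  The set of \emph{critical directions} is
  \[
    X \ = \ \SetOf{u\in\Sph^{r-1}}{s(u)=2r-4} \enspace .
  \]
\end{definition}

Equivalently, a unit vector $u$ is critical if $|I(u)|+b(u)=r-1$.
By Proposition~\ref{prop:bound} and semicontinuity $X$ is compact, and all its points have depth zero.
So $\pi$ does not vanish on $X$, and
\[
  Y \ = \ \SetOf{\pi(u)/\lVert\pi(u)\rVert}{u\in X}
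\]
is a compact subset of the circle $\Sph^1$.

\begin{proposition}\label{prop:separation}
  If $\eta$ is sufficiently small, then $Y$ and $-Y$ are disjoint.
\end{proposition}

\begin{proof}
  Suppose not.
  Then there are $\eta_\nu\to0$ and unit vectors $u_\nu$ and $u'_\nu$, both critical for the parameter $\eta_\nu$, such that $\pi(u'_\nu)$ is a negative multiple of $\pi(u_\nu)$.
  Passing to a subsequence, we may assume that $u_\nu\to p$ and $u'_\nu\to p'$, and that
  \[
    I=I(u_\nu)\,,\quad b=b(u_\nu)\,,\quad I'=I(u'_\nu)\,,\quad b'=b(u'_\nu)
  \]
  do not depend on $\nu$.
  We have $|I|+b=|I'|+b'=r-1$, and so $I$ and $I'$ have at least $r-3\geq2$ elements.

  By Lemma~\ref{lem:small} the forms $v_i$ for $i\in I$ and the first $b$ entries of $(h,f)$ vanish at~$p$.
  These are $r-1$ forms, so $p$ spans a special line, and by (G1) no other member of $L$ vanishes at $p$.
  In particular, $\pi(p)\neq0$ and
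  \begin{equation}\label{eq:e}
    e(p) \ \neq \ 0 \enspace .
  \end{equation}
  The analogous statements hold for $p'$.
  In the limit $\pi(p')$ is a negative multiple of $\pi(p)$, and thus (G2) forces $p'=-p$.
  Consequently, the same members of $L$ vanish at $p$ and $p'$, which means that $I=I'$ and $b=b'$.
  We distinguish three cases.

  If $b=0$, then $h=-(h_++h_-)/2$ is positive at $u_\nu$ and at $u'_\nu$.
  Hence $h(p)\geq0$ and $h(-p)\geq0$.
  Yet $h$ is not among the forms which vanish at $p$, a contradiction.

  If $b=2$, then Lemma~\ref{lem:small} gives $e(p)\geq0$ and $e(-p)\geq0$, contrary to \eqref{eq:e}.

  Finally, let $b=1$.
  Then $u_\nu$ and $u'_\nu$ lie in the plane cut out by the $r-2$ forms $v_i$ with $i\in I$.
  By (G1) the map $\pi$ is injective on that plane, and therefore $u'_\nu=-u_\nu$.
  For $i\in I$ the form $g_i=h+i\eta_\nu^2e$ is nonnegative at both vectors, and so it vanishes at $u_\nu$.
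  Subtracting these equations for two distinct indices in $I$ yields $e(u_\nu)=0$.
  Again this contradicts \eqref{eq:e}.
\end{proof}

\begin{remark}
  The term $i\eta^2e$ cannot be dropped.
  If all $g_i$ were equal to $h$, then both unit vectors on the line $v_1=\dots=v_{r-2}=h=0$ would be critical.
  Since $\sigma_T(u)+\sigma_T(-u)\geq0$ for every list $T$, no additional forms could make a negative contribution at both of them.
\end{remark}

\section{Alternating curves}\label{sec:curves}
\noindent
A \emph{system of nodes} is a sequence of reals $\theta_1<\dots<\theta_N$ of odd length $N$ which spans less than a half-turn.
As the letter $\pi$ is taken, we measure angles in half-turns; so the condition reads $\theta_N<\theta_1+1$, and $\cos$ and $\sin$ have period $2$.
A function $\varphi\colon\RR\to\RR$ is \emph{antiperiodic} if $\varphi(\theta+1)=-\varphi(\theta)$ for all $\theta$.
We count its zeros modulo $1$, and we let
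\[
  \tau(\varphi) \ = \ \sum_{l=1}^N\bigl[(-1)^l\varphi(\theta_l)\bigr] \enspace .
\]

\begin{lemma}\label{lem:zeros}
  Let $\varphi$ be continuous and antiperiodic, and suppose that it does not vanish at any node.
  Then $\tau(\varphi)$ is at most the number of zeros of $\varphi$.
\end{lemma}

\begin{proof}
  Set $\theta_{N+1}=\theta_1+1$ and $t_l=(-1)^l\varphi(\theta_l)$.
  As $N$ is odd, we have $t_{N+1}=t_1$.
  Hence $\tau(\varphi)=\sum_{l=1}^N([t_l]+[t_{l+1}])/2$, and this is at most the number of indices $l$ for which $t_l$ and $t_{l+1}$ are both positive.
  For each such index $\varphi$ has a zero strictly between $\theta_l$ and $\theta_{l+1}$.
\end{proof}

For $y\in\RR^2$ let $\varphi_y(\theta)=y_1\cos\theta+y_2\sin\theta$.
The nodes are at our disposal, and they allow us to prescribe $\tau(\varphi_y)$ almost arbitrarily.

\begin{proposition}\label{prop:nodes}
  Let $Y\subset\Sph^1$ be compact and disjoint from $-Y$.
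  Then there is a system of nodes such that, for all $y\in Y$, the function $\varphi_y$ does not vanish at any node and $\tau(\varphi_y)=-1$.
  If $Y$ is a union of $A\geq1$ closed arcs, possibly of length zero, we can achieve $N\leq A$.
\end{proposition}

\begin{proof}
  If $Y$ is empty, a single node will do.
  Otherwise, call a connected component of $\Sph^1\setminus(Y\cup-Y)$ a \emph{gap} if one of its endpoints lies in $Y$ and the other one in $-Y$.
  As the two sets have positive distance, the number of gaps is finite and positive.
  The midpoints of the gaps come in antipodal pairs, say $N$ of them, and they cut the circle into $2N$ open arcs.
  Each of these arcs meets exactly one of the sets $Y$ and $-Y$, and the two kinds of arcs alternate.
  Antipodal arcs are $N$ steps apart and of different kinds, and so $N$ is odd.
  Moreover, exactly $N$ of the arcs meet $Y$, which shows the bound $N\leq A$.

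  Each of the $N$ pairs of midpoints is orthogonal to a unique vector $(\cos\theta,\sin\theta)$ with $0\leq\theta<1$, and we take these angles as the nodes.
  Let $y\in\Sph^1$ be distinct from the midpoints.
  Then $\varphi_y$ has exactly one zero, and that zero is not a node.
  Lemma~\ref{lem:zeros}, applied to $\varphi_y$ and $-\varphi_y$, shows that the odd integer $\tau(\varphi_y)$ equals $\pm1$.
  When $y$ passes a midpoint exactly one term of the sum changes, and so the values $1$ and $-1$ alternate along the $2N$ arcs.
  It follows that $\tau(\varphi_y)$ is constant on $Y$.
  If that constant is $1$, we add $1$ to all nodes, which reverses its sign.
\end{proof}

\begin{example}
  For $\theta_l=l/N$ the vectors $(-1)^l(\cos\theta_l,\sin\theta_l)$ are the vertices of a regular $N$-gon.
  For $N\geq5$ this is a Gale diagram of the cyclic $(N{-}3)$-polytope with $N$ vertices.
  Any other system of $N$ nodes gives the same oriented matroid.
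  So the freedom exploited in Proposition~\ref{prop:nodes} lies entirely in the choice of a realisation.
\end{example}

We cannot simply pull back such a planar configuration along $\pi$, since all $N$ forms would vanish on $\ker\pi$.
Instead we lift it to a flattened trigonometric moment curve.
Let $q=\lfloor(r-1)/2\rfloor$, and set $c_{r+1}=0$ if $r$ is odd.
We define the linear forms
\begin{equation}\label{eq:curve}
  \gamma_\delta(\theta) \ = \ \sum_{j=0}^q\delta^j\Bigl(\cos\bigl((2j+1)\theta\bigr)\,c_{2j+1}+\sin\bigl((2j+1)\theta\bigr)\,c_{2j+2}\Bigr) \enspace ,
\end{equation}
and we let $T_\delta$ be the list of the $N$ forms $(-1)^l\gamma_\delta(\theta_l)$.

\begin{proposition}\label{prop:curve}
  Fix a system of nodes, and let $u_\nu\to u\neq0$ and $\delta_\nu\to0$.
  Then $\sigma_{T_{\delta_\nu}}(u_\nu)\leq2j(u)+1$ for all large $\nu$.
\end{proposition}

\begin{proof}
  For $0\leq j\leq q$ let $\cT_j$ be the span of the functions $\cos((2i+1)\theta)$ and $\sin((2i+1)\theta)$ with $0\leq i\leq j$.
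  This space has dimension $2j+2$.
  A nonzero element of $\cT_j$ is an antiperiodic trigonometric polynomial of degree at most $2j+1$.
  So it has at most $2j+1$ zeros modulo $1$, even if they are counted with multiplicity.
  It follows that an element of $\cT_q$ can be prescribed arbitrarily at any $2q+2$ or fewer nodes.
  We equip $\cT_q$ with the maximum norm of the coefficients.

  Let $j=j(u)$, and consider $\varphi_\nu(\theta)=\gamma_{\delta_\nu}(\theta)(u_\nu)$.
  This function lies in $\cT_q$, and $\tau(\varphi_\nu)=\sigma_{T_{\delta_\nu}}(u_\nu)$.
  Suppose that the claim fails; after passing to a subsequence we have $\tau(\varphi_\nu)>2j+1$ for all $\nu$.
  By the definition of the depth, $c_{2j+1}(u)$ and $c_{2j+2}(u)$ do not both vanish.
  Hence, for large $\nu$, the norm of $\varphi_\nu$ is at least a positive constant times $\delta_\nu^j$, while its coefficients of frequency above $2j+1$ are $O(\delta_\nu^{j+1})$.
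  Along a further subsequence, $\varphi_\nu/\lVert\varphi_\nu\rVert$ therefore converges to a nonzero function $\varphi\in\cT_j$.

  The function $\varphi_\nu$ vanishes at no more than $2q+1$ nodes.
  By interpolation we find $\psi_\nu\in\cT_q$, at distance less than $1/\nu$ from $\varphi_\nu/\lVert\varphi_\nu\rVert$, such that $(-1)^l\psi_\nu(\theta_l)>0$ at these nodes, and such that $\psi_\nu$ has the same strict sign as $\varphi_\nu$ at all the others.
  Then $\tau(\psi_\nu)=\tau(\varphi_\nu)$, and so $\psi_\nu$ has more than $2j+1$ zeros by Lemma~\ref{lem:zeros}.
  On the other hand, $\psi_\nu$ converges to $\varphi$, locally uniformly in the complex plane.
  By Hurwitz's theorem $\psi_\nu$ eventually has at most $2j+1$ real zeros modulo $1$.
  This is the desired contradiction.
\end{proof}

\section{Quotients of neighbourly polytopes}\label{sec:quotients}
\noindent
The bound in Proposition~\ref{prop:curve} grows with the depth at the same rate at which the bound in Proposition~\ref{prop:bound} decreases.
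It remains to add them up.

\begin{theorem}\label{thm:excess}
  Let $V$ be a uniform configuration of $n$ forms of rank $r\geq5$.
  Then there is a uniform configuration $W$ of rank $r$ with
  \[
    \exc(W) \ \leq \ 2r-5
  \]
  which contains a sublist with the same oriented matroid as $V$.
  Its size $m$ is odd and satisfies $2n+3\leq m\leq2n+2+\binom{n+2}{r-1}$.
\end{theorem}

\begin{proof}
  We fix $\eta$ as in Proposition~\ref{prop:separation}, and we apply Proposition~\ref{prop:nodes} to the resulting set $Y$ to obtain a system of nodes.
  Let $W_\delta$ be the concatenation of $U_\delta$ and $T_\delta$.
  We claim that $\exc(W_\delta)\leq2r-5$ for all sufficiently small $\delta>0$.

  Otherwise there are $\delta_\nu\to0$ and unit vectors $u_\nu$ with
  \begin{equation}\label{eq:violation}
    \sigma_{U_{\delta_\nu}}(u_\nu)+\sigma_{T_{\delta_\nu}}(u_\nu) \ > \ 2r-5 \enspace ,
  \end{equation}
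  and we may assume that $u_\nu$ converges to a unit vector $u$, of depth $j$.
  By Lemma~\ref{lem:limit} the first summand is eventually at most $s(u)$.

  Suppose that $u$ is not critical.
  Then $s(u)\leq2r-6-2j$.
  Indeed, for $j\geq1$ this is part of Proposition~\ref{prop:bound}, and for $j=0$ it holds because $s(u)$ is even and less than $2r-4$.
  By Proposition~\ref{prop:curve} the second summand is eventually at most $2j+1$, and this contradicts \eqref{eq:violation}.

  So $u$ is critical, and $s(u)=2r-4$.
  By \eqref{eq:curve} the value of $\gamma_{\delta_\nu}(\theta_l)$ at $u_\nu$ converges to $\varphi_{\pi(u)}(\theta_l)$.
  Since $\pi(u)$ is a positive multiple of a point in $Y$, none of these limits is zero.
  Thus the second summand eventually equals $\tau(\varphi_{\pi(u)})=-1$.
  Again this contradicts \eqref{eq:violation}, and the claim is proved.

  For small $\delta$ the forms $v_i+\delta g_i$ have the same oriented matroid as $V$.
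  We let $W$ be a uniform configuration which is so close to $W_\delta$ that this remains true, and that the excess does not increase.

  The size of $W$ is the odd number $m=2n+2+N$.
  To bound $N$, choose $b\in\{0,1,2\}$ of the two forms $h_\pm$ and a set $I$ of $r-1-b$ indices; there are $\binom{n+2}{r-1}$ such choices.
  Consider the closed convex cone on which the chosen forms are nonnegative, and on which $v_i=0$ and $g_i\geq0$ for all $i\in I$.
  By Proposition~\ref{prop:bound} every unit vector in that cone is critical, and conversely each critical direction lies in one of these cones.
  The image of such a polyhedral cone under $\pi$ contains no line, by Proposition~\ref{prop:separation}.
  So it meets $\Sph^1$ in a closed arc or not at all, and Proposition~\ref{prop:nodes} gives $N\leq\binom{n+2}{r-1}$.
\end{proof}

\begin{theorem}\label{thm:quotient}
  Let $P$ be a simplicial $d$-polytope with $n=d+1+r$ vertices, where $r\geq5$.
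  Then, for some $k\geq1$, the polytope $P$ is a quotient of a simplicial $k$-neighbourly polytope of dimension $2k+r-4$ with at most $2n+2+\binom{n+2}{r-1}$ vertices.
\end{theorem}

\begin{proof}
  We apply Theorem~\ref{thm:excess} to a uniform Gale diagram of $P$, and we set $M=2r-5$.
  As $m$ is odd and at least $2n+3$, the number $k=(m-M)/2-1$ is a positive integer.
  The claim now follows from Proposition~\ref{prop:translation}.
\end{proof}

\begin{corollary}\label{cor:d+6}
  Every simplicial $d$-polytope with at most $d+6$ vertices is a quotient of a simplicial neighbourly polytope of odd dimension.
\end{corollary}

\begin{proof}
  A simplicial polytope is a vertex figure of the bipyramid over it.
  That bipyramid is simplicial, with one more dimension and two more vertices, and a quotient of a quotient is a quotient.
  So it suffices to treat polytopes with exactly $d+6$ vertices.
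  Then $r=5$, and Theorem~\ref{thm:quotient} provides a $k$-neighbourly polytope of dimension $2k+1$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}
\noindent
Let $E(r)$ be the least integer such that every uniform configuration of rank $r$ has the oriented matroid of a sublist of some rank $r$ configuration with excess at most $E(r)$.
Any configuration of rank $r$ has $r-1$ members with a common zero $u\neq0$, and adding the values of $\sigma$ at $u$ and $-u$ shows that its excess is at least $r-1$.
Together with Theorem~\ref{thm:excess} this gives
\[
  r-1 \ \leq \ E(r) \ \leq \ 2r-5 \qquad\text{for } r\geq5 \enspace .
\]
By Proposition~\ref{prop:translation} the inequality $E(r)\leq r$ would settle \eqref{eq:perles} for $d+1+r$ vertices, and the equality $E(r)=r-1$ would settle the strong form.
In rank five a single unit is left.

\begin{question}
  Is $E(5)$ equal to $4$ or to $5$?
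\end{question}

Our argument does not iterate in an obvious way.
It relies on the critical directions being concentrated near finitely many lines, so that a projection to the plane can tell them from their negatives.
We have no such control over the directions with $s(u)=2r-6$.
Conversely, we know of no obstruction which improves the lower bound in any rank.

\begin{question}
  Does $E(r)/r$ tend to $1$, to $2$, or to neither?
\end{question}

Finally, the polytopes in Corollary~\ref{cor:d+6} have $O(d^4)$ vertices, and all but $O(d)$ of them come from the alternating curve.

\begin{question}
  How many vertices does a neighbourly polytope need, in the worst case, in order to have a given simplicial $d$-polytope with $d+6$ vertices as a quotient?
\end{question}

\begin{thebibliography}{9}

\bibitem{AdiprasitoPadrol}
Karim~A. Adiprasito and Arnau Padrol.
\newblock The universality theorem for neighborly polytopes.
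\newblock {\em Combinatorica}, 37(2):129--136, 2017.
\newblock arXiv:1402.7207.

\bibitem{Gale}
David Gale.
\newblock Neighboring vertices on a convex polyhedron.
\newblock In {\em Linear Inequalities and Related Systems}, volume~38 of {\em Annals of Mathematics Studies}, pages 255--263. Princeton University Press, 1956.

\bibitem{Gruenbaum}
Branko Gr\"unbaum.
\newblock {\em Convex Polytopes}, volume 221 of {\em Graduate Texts in Mathematics}.
\newblock Springer, second edition, 2003.

\bibitem{Kortenkamp}
Ulrich~H. Kortenkamp.
\newblock Every simplicial polytope with at most $d+4$ vertices is a quotient of a neighborly polytope.
\newblock {\em Discrete Comput. Geom.}, 18(4):455--462, 1997.

\bibitem{Padrol}
Arnau Padrol.
\newblock Many neighborly polytopes and oriented matroids.
\newblock {\em Discrete Comput. Geom.}, 50(4):865--902, 2013.

\bibitem{Sturmfels}
Bernd Sturmfels.
\newblock Neighborly polytopes and oriented matroids.
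\newblock {\em European J. Combin.}, 9(6):537--546, 1988.

\bibitem{Ziegler:lectures}
G\"unter~M. Ziegler.
\newblock {\em Lectures on Polytopes}, volume 152 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1995.

\bibitem{Ziegler:progress}
G\"unter~M. Ziegler.
\newblock Recent progress on polytopes.
\newblock In {\em Advances in Discrete and Computational Geometry}, volume 223 of {\em Contemporary Mathematics}, pages 395--406. American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
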